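# Null fine families force the convergence property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swenson proved that a group acting on a Peano continuum $X$, with no cut point and no essential map to the circle, is a convergence group if it preserves a null, fine family of connected closed sets and each stabilizer acts as a convergence group on its set. We show that the stabilizers are needed only for discreteness. On any continuum that is not separated by one or two points, every group preserving a null, fine family of closed sets has the convergence property, and one discrete stabilizer makes it a convergence group. For faithful actions on $S^2$ and $S^3$, no hypothesis on stabilizers is needed. We also give necessary and sufficient conditions when cut pairs are present.

## 1. Introduction

### Definitions

Throughout, $X$ is a *continuum*: a compact connected metric space with more than one point. It is *Peano* if it is locally connected. A group $G$ acts on $X$ by homeomorphisms, not necessarily faithfully.

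A *separation along* a closed set $F$ is a partition of $X\setminus F$ into two nonempty open sets. We say that $F$ *separates* $x$ from $y$ if they lie on different sides of such a partition. A *2-cut* is a separation along a set of at most two points. So $X$ has no 2-cut exactly when it has no cut point and no cut pair. A set *crosses* a 2-cut if it meets both sides.

A family $\mathcal A$ of nonempty closed subsets of $X$ is

- *null* if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$;
- *fine* if any two distinct points of $X$ are separated by a finite union of members.

Singletons are allowed as members. A set is *nondegenerate* if it has more than one point.

A sequence $(g_i)$ of homeomorphisms of a compact metric space $Y$ is *collapsing*, with repeller $n$ and attractor $p$, if $g_i\to p$ locally uniformly on $Y\setminus\{n\}$. Then $(g_i^{-1})$ is collapsing with repeller $p$ and attractor $n$. If $|Y|\ge3$, neither point is isolated. A group acting on $Y$

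- has the *convergence property* [GM] if every sequence in it has a subsequence that is collapsing or converges uniformly to a homeomorphism;
- acts *discretely* if no sequence of distinct elements converges uniformly to a homeomorphism;
- acts as a *convergence group* if every sequence of distinct elements has a collapsing subsequence.

For $|Y|\ge 3$, the third condition is equivalent to the first two together.

### Known results

The best general criteria that I know are Swenson's.

**Theorem S** ([S2, Main Theorem]). *Let $X$ be a Peano continuum with no cut point and no essential map to the circle. Let $G$ preserve a null, fine family $\mathcal A$ of connected closed sets. If $\operatorname{Stab}(A)$ acts as a convergence group on $A$ for every $A\in\mathcal A$, then $G$ acts as a convergence group on $X$.*

A family is *cross-connected* if any two members are joined by a finite chain of members in which consecutive terms either intersect or each separate two points of the other.

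**Theorem S′** ([S1, Main Theorem]). *Let $X$ be a Peano continuum with no cut point, and let $G$ preserve a null, fine, cross-connected family $\mathcal A$. If $\operatorname{Stab}(A)$ acts as a convergence group on $X$ for every $A\in\mathcal A$, then so does $G$.*

Swenson [S2] showed by an example with cut pairs that "on $X$" cannot be replaced by "on $A$" in Theorem S′. He also gave an additional chain condition that is sufficient for this replacement [S2, Theorem 15].

Results without stabilizer hypotheses are known when $X$ is already the boundary of a hyperbolic or Kleinian group. For a one-ended hyperbolic group, Mj [M, Proposition 4.9] showed that the boundary homeomorphisms preserving the pattern of a filling codimension-one quasiconvex subgroup come from uniform quasi-isometries. Haïssinsky and Luo [HL] determined which geometrically finite Kleinian groups have finite index in the homeomorphism group of their limit set. We assume no such background geometry.

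### New results

**Theorem A.** *Let $X$ be a continuum with no 2-cut, and let $G$ preserve a fine family $\mathcal A$. Assume that either*

*(i) $\mathcal A$ is null, or*

*(ii) $X$ is locally connected and the orbit of each member of $\mathcal A$ is null.*

*Then $G$ has the convergence property on $X$. If, in addition, $\operatorname{Stab}(A)$ acts discretely on $A$ for one nondegenerate $A\in\mathcal A$, then $G$ acts as a convergence group on $X$.*

Theorem A contains Theorem S. Indeed, by [S2, Lemma 16], in the spaces of Theorem S a union of two disjoint closed sets separates two points only if one of the sets does. So no finite set separates $X$. Hence there is no 2-cut, and $\mathcal A$ has an infinite member.

Compared with Theorem S:

- The convergence property needs no hypothesis on stabilizers. Discreteness needs only one stabilizer, and only its discreteness.
- The space need not be locally connected, and the members need not be connected.
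- Essential maps to the circle are allowed, so the Sierpiński carpet and the Menger curve are covered.
- For Peano continua, nullity is needed only one orbit at a time.

Theorem A follows from a characterization valid for all continua. Call the action *quasi-normal*, borrowing Montel's term, if the following holds. Whenever the graphs of a sequence in $G$ converge in the Hausdorff metric to a set $R\subset X\times X$, and $\varepsilon>0$, there are only finitely many $x$ for which the fibre
$$R(x)=\{y:(x,y)\in R\}$$
has diameter greater than $\varepsilon$. Call a closed set $B$ a *brace* if its orbit is null and $\operatorname{Stab}(B)$ has the convergence property on $B$.

**Theorem B.** *An action on a continuum has the convergence property if and only if it is quasi-normal and every 2-cut is crossed by a brace. An action that preserves a fine family satisfying (i) or (ii) is quasi-normal.*

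The next theorem identifies exactly what is missing when "on $X$" is replaced by "on $A$" in Theorem S′. The only obstruction is the stabilizer of a cut pair, as in Swenson's counterexample.

**Theorem C.** *Let $X$ be a Peano continuum with no cut point. Let $G$ preserve a null, fine, cross-connected family $\mathcal A$ whose members have at least three points. Then $G$ acts as a convergence group on $X$ if and only if*

1. *$\operatorname{Stab}(A)$ acts as a convergence group on $A$ for every $A\in\mathcal A$, and*
2. *the stabilizer of every cut pair acts as a convergence group on $X$.*

Swenson's motivating case was that of spheres.

**Corollary D.** *Let $G$ act faithfully on a closed connected manifold $M$, preserving a fine family whose members have null orbits. If $\dim M$ is $2$ or $3$, then $G$ acts as a convergence group. The same holds for every $M$ of higher dimension that satisfies the Hilbert–Smith conjecture.*

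That conjecture says that a second countable locally compact group acting faithfully and continuously on a connected manifold is a Lie group. Pardon [P] proved it in dimension 3, which also gives the classical case of dimension 2. A proof in all dimensions is announced in the preprint [O]. Nothing here depends on [O], but granting it, Corollary D holds in every dimension at least 2.

A continuum is a *regular curve* if it has a basis of open sets with finite boundaries.

**Corollary E.** *The full homeomorphism group of a regular curve with no 2-cut has the convergence property and is locally compact.*

Limits of graphs are a standard device; see for instance [CD, §8]. The dichotomy (D) below is Swenson's [S1]. The main new step is to apply quasi-normality to the iterated limit $\lim_i\lim_j g_jg_i^{-1}$ as well as to $\lim_i g_i$. From any failure of equicontinuity, this produces an open set with at most two boundary points.

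## 2. Preliminaries

Write $\mathbb B(x,r)$ for the open ball. Sets *converge to a point* if they eventually lie in each of its neighbourhoods.

We use three standard facts [N, Chapters 4, 5 and 8].

- A Hausdorff limit of compact connected sets is connected.
- Each component of a proper closed subset $C$ of a continuum meets $\partial C$ ("boundary bumping").
- Connected open subsets of Peano continua are arcwise connected.

The definition of nullity gives the following dichotomy.

**(D)** Every sequence in a null family has a subsequence that either is constant, or consists of pairwise distinct sets converging to a point.

Identify each $g\in G$ with its graph. Let $\mathcal R$ be the closure of the set of graphs in the compact space of nonempty closed subsets of $X\times X$. If $R\in\mathcal R$ and $g\in G$, then
$$R^{-1}=\{(y,x):(x,y)\in R\},\qquad Rg^{-1}=\{(gx,y):(x,y)\in R\}$$
also lie in $\mathcal R$. Write $R(K)=\bigcup_{x\in K}R(x)$.

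If $g_i\to R$, then $y\in R(x)$ exactly when there are $x_i\to x$ with $g_ix_i\to y$. It suffices to have such points along a subsequence. In particular, all fibres are nonempty.

**(U)** Suppose $R_i\to R$, $K$ is compact, $V$ is open and $R(K)\subset V$. Then $K$ has a neighbourhood $N$ with $R(N)\subset V$ and $R_i(N)\subset V$ for all large $i$.

This holds because the compact sets $R$ and $K\times(X\setminus V)$ are disjoint.

A point $x$ is *singular* for $R$ if $R(x)$ is nondegenerate. For a quasi-normal action, each $R\in\mathcal R$ has at most countably many singular points.

## 3. Null and fine implies quasi-normal

**Lemma 1.** *Let $\mathcal A$ be fine and let $N$ be an open neighbourhood of $x$. There are an open set $U$ with $x\in U\subset\overline U\subset N$ and a finite $\mathcal C\subset\mathcal A$ covering $\partial U$, such that each member of $\mathcal C$ meets $N$ and misses $x$.*

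*Proof.* For each $y\notin N$, choose a separation $U_y\sqcup U_y'$ along a finite union of members, with $x\in U_y$ and $y\in U_y'$. Finitely many $U_y'$ cover $X\setminus N$. Let $U$ be the intersection of the corresponding $U_y$. Let $\mathcal C$ consist of the members used in these separations that meet $\partial U$. ∎

**Proposition 2.** *An action on a continuum that preserves a fine family satisfying (i) or (ii) is quasi-normal.*

*Proof.* Let $g_i\to R$ and $\varepsilon>0$. For each $c\in X$, two applications of Lemma 1 give open sets $V_1^c,V_2^c$ and a finite $\mathcal B_c\subset\mathcal A$ with
$$c\in V_1^c\subset\overline{V_1^c}\subset V_2^c,\qquad \operatorname{diam}V_2^c<\varepsilon,\qquad \partial V_1^c\cup\partial V_2^c\subset\bigcup\mathcal B_c,\qquad c\notin\bigcup\mathcal B_c .$$
Finitely many of the open sets $V_1^c\setminus\bigcup\mathcal B_c$ cover $X$. Let $\mathcal B$ be the union of the corresponding families $\mathcal B_c$.

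By (D), pass to a subsequence so that, for each $B\in\mathcal B$, the sequence $g_i^{-1}B$ is constant or converges to a point. Let $E$ be the finite set of these limit points. We show that $\operatorname{diam}R(x)\le\varepsilon$ for $x\notin E$.

Suppose this fails at some $x\notin E$. Pass to a further subsequence with $g_ix\to q$. Choose $c$ from the finite list with $q\in V_1^c\setminus\bigcup\mathcal B_c$, and write $V_k=V_k^c$. There are $y\in R(x)\setminus\overline{V_2}$ and $x_i\to x$ with $g_ix_i\to y$.

Let $B\in\mathcal B_c$. If $g_i^{-1}B$ is constant, it misses $x$, because $g_ix\to q\notin B$. Otherwise it converges to a point of $E$, which is not $x$. So $x$ has an open neighbourhood $N\ne X$ such that $g_iN$ misses $\partial V_1\cup\partial V_2$ for large $i$. Hence, for all large $i$ and every connected $K\subset N$,
$$x\in K\ \Rightarrow\ g_iK\subset V_1,\qquad\qquad x_i\in K\ \Rightarrow\ g_iK\cap V_2=\emptyset. \tag{1}$$
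In case (ii), a connected neighbourhood $K\subset N$ of $x$ contradicts (1).

In case (i), there are only countably many nondegenerate members. By (D) and a diagonal argument, we may assume that for each $C\in\mathcal A$ either $g_iC$ is eventually constant or $\operatorname{diam}g_iC\to0$.

Put $\delta=d(V_1,X\setminus V_2)>0$. Let $\mathcal F$ be the set of members $C$ with $\operatorname{diam}g_iC\ge\delta$ for all large $i$. Distinct members of $\mathcal F$ have distinct eventual images, so $\mathcal F$ is finite. Shrink $N$ to miss those members of $\mathcal F$ that do not contain $x$. Lemma 1 then gives $U$ and $\mathcal C$ with $\mathcal C\cap\mathcal F=\emptyset$.

For large $i$, let $K_i$ be the component of $\overline U$ containing $x_i$. It meets $\partial U$ by boundary bumping. After passing to a subsequence, all the $K_i$ meet one $C\in\mathcal C$, and they converge to a compact connected set $K\subset\overline U$. This set contains $x$ and meets $C$.

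Apply (1) to $K$ and to $K_i$. For all large $i$, the set $g_iC$ meets both $V_1$ and $X\setminus V_2$. So $\operatorname{diam} g_iC\ge\delta$ along our subsequence, which forces $C\in\mathcal F$. This is a contradiction. ∎

## 4. The structure of a singular point

The following lemma replaces local connectivity.

**Lemma 3.** *Let $\Omega\subset X$ be open. Let $W_i\subset X$ be sets with $\partial W_i\cap\Omega=\emptyset$ for large $i$. Call $z\in\Omega$* settled *if it has a neighbourhood that lies in $W_i$ for all large $i$, or misses $W_i$ for all large $i$. If all but countably many points of $\Omega$ are settled, then all are.*

*Proof.* Let $z\in\Omega$. Choose $r>0$ so that $O=\{x:d(x,z)\le r\}$ lies in $\Omega$, $O\neq X$, and every point of $\Sigma=\{x:d(x,z)=r\}$ is settled. By compactness, $W_i\cap\Sigma$ is eventually independent of $i$.

For large $i$ and $j$, the set $(W_i\mathbin\triangle W_j)\cap O$ is clopen in $O$ and misses $\Sigma$. It is therefore a proper clopen subset of $X$, so it is empty. Thus $W_i\cap O$ is eventually one fixed clopen subset of $O$, and $z$ is settled. ∎

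For the rest of this section, the action is quasi-normal and $g_i\to R$.

**Lemma 4.** *Every fibre of $R$ is connected.*

*Proof.* Suppose $R(x)\subset V\cup V'$, where $V$ and $V'$ are disjoint open sets. By (U), $x$ has an open neighbourhood $\Omega$ with $R(\Omega)\subset V\cup V'$ and $g_i\Omega\subset V\cup V'$ for large $i$.

The boundary of $W_i=g_i^{-1}V$ then misses $\Omega$. Each nonsingular point of $\Omega$ is settled, by (U). By Lemma 3, $x$ is settled, so $R(x)$ misses $V'$ or misses $V$. ∎

**Lemma 5.** *Suppose $g_i^{-1}\to n$ locally uniformly on $X\setminus\{y,q\}$. Then either $(g_i)$ is collapsing, or $y\ne q$ and there is a separation $X\setminus\{n\}=X_y\sqcup X_q$ with $g_i\to y$ on $X_y$ and $g_i\to q$ on $X_q$.*

*Proof.* For $x\ne n$ we have $R(x)\subset\{y,q\}$. By Lemma 4, $R(x)$ is a single point. By (U), this point is a locally constant function of $x\in X\setminus\{n\}$, and $g_i$ converges to this function locally uniformly. The two alternatives are that the function is constant or is not. ∎

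**Proposition 6.** *Let $n$ be singular for $R$. After passing to a subsequence, $g_in$ converges to a point $q$, and there exist a point $y$ (possibly equal to $q$), open sets $V,V'$ with disjoint closures, a number $r_0>0$, and partitions into open sets*
$$\mathbb B(n,r_0)\setminus\{n\}=L\sqcup L',\qquad X\setminus\{y,q\}=Z\sqcup Z',\qquad Z\ne\emptyset,$$
*with the following properties.*

*(a) $R(L)\subset V$, $R(L')\subset V'$, and $R(x)\to y$ as $x\to n$ in $L$.*

*(b) Each point of $Z$ has a neighbourhood $O$ such that $g_i^{-1}O\subset L$ for large $i$, and $g_i^{-1}O\to n$.*

*(c) If $z\in Z'$ and $g_i^{-1}z\to n$ along a subsequence, then $g_i^{-1}z\in L'$ for all large $i$ in that subsequence.*

*(d) If $y\ne q$ and $K$ is a continuum with $n\in K\subset L\cup\{n\}$, then $g_iK$ meets $Z$ for large $i$.*

The sets $V'$, $L'$ and $Z'$ may be empty. All the conclusions persist under passage to further subsequences.

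*Proof.* Pass to a subsequence such that $g_in\to q$ and $Rg_i^{-1}\to S\in\mathcal R$.

**Step 1: the point $y$.** Let
$$P=\bigcap_{r>0}\overline{R\big(\mathbb B(n,r)\setminus\{n\}\big)}.$$
This is a nonempty compact subset of $R(n)$. By quasi-normality,
$$\operatorname{diam}R(x)\to0\quad\text{as }x\to n,\ x\ne n. \tag{2}$$

Let $w\in P$. Since $(g_in,w)\in Rg_i^{-1}$ for every $i$, we have $(q,w)\in S$.

We also have $(w,w)\in S$. By (2), there are $x_k\to n$ with $x_k\ne n$ and $R(x_k)\to w$. Choose $w_k\in R(x_k)$, and let $u_k\in R(x_k)$ be an accumulation point of the sequence $(g_ix_k)_i$. Since $(g_ix_k,w_k)\in Rg_i^{-1}$, we get $(u_k,w_k)\in S$. Now let $k\to\infty$.

Thus $\operatorname{diam}S^{-1}(w)\ge d(w,q)$ for all $w\in P$. Quasi-normality, applied to $S^{-1}$, shows that only finitely many points of $P$ lie outside any given neighbourhood of $q$.

Choose $y\in P\setminus\{q\}$ if possible. Otherwise $P=\{q\}$, and we put $y=q$. In both cases $y$ is isolated in $P$.

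**Step 2: the sets $L$ and $L'$.** Choose open sets $V\ni y$ and $V'\supset P\setminus\{y\}$ with disjoint closures. If $y\ne q$, require $q\notin\overline V$. If $y=q$, take $V'=\emptyset$.

By (2) and the definition of $P$, there is $r_0>0$ such that each $x\in\mathbb B(n,r_0)\setminus\{n\}$ satisfies $R(x)\subset V$ or $R(x)\subset V'$. These two conditions define $L$ and $L'$, which are open by (U). Since $P\cap\overline V=\{y\}$, we have (a), and also $n\in\overline L$.

For $0<r<r_0$, put
$$L_r=L\cap\mathbb B(n,r),\qquad T_r=\{x\in L:d(x,n)=r\}.$$
Since $L'$ is open, $T_r$ is compact and
$$\partial L_r\subset T_r\cup\{n\}. \tag{3}$$
If $C$ is compact and $y\notin C$, then (a) and (U) give, for all sufficiently small $r$,
$$R(L_r\cup T_r)\cap C=\emptyset,\qquad g_iT_r\cap C=\emptyset\ \text{ for large } i. \tag{4}$$

**Step 3: the sets $Z$ and $Z'$.** Let
$$D=\bigcap_{r,k}\ \overline{\bigcup_{i\ge k}g_iL_r}.$$
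This closed set consists of the subsequential limits of sequences $g_ix_i$ with $x_i\in L$ and $x_i\to n$. Put
$$Z=D\setminus\{y,q\},\qquad Z'=X\setminus(D\cup\{y,q\}).$$
Then $Z'$ is open. Property (c) holds because a point of $Z'$ lies outside $D$ and differs from $g_in$ for large $i$.

We now prove (b), which also shows that $Z$ is open. Let $z\in Z$. Choose an open neighbourhood $\Omega$ of $z$ with $y,q\notin\overline\Omega$, and choose $r$ so that (4) holds for $C=\overline\Omega$. By (3) and (4), the boundary of $W_i=g_iL_r$ misses $\Omega$ for large $i$.

For all but countably many $u\in\Omega$, both $R^{-1}(u)=\{x\}$ and $S(u)=\{w\}$ are singletons. We claim that each such $u$ is settled.

Suppose first that $x\ne n$. Since $u\in R(x)$, (3) and (4) give $x\notin\overline{L_r}$. By (U), applied to $g_i^{-1}\to R^{-1}$, a neighbourhood of $u$ misses $W_i$ for all large $i$.

Suppose next that $x=n$. By (U), and because $g_in\notin\Omega$ for large $i$, there is a neighbourhood $O\subset\Omega$ of $u$ with
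$$g_i^{-1}O\subset\mathbb B(n,r)\setminus\{n\}\subset L_r\cup L'\quad\text{for large }i.$$
The point $w$ lies outside $\overline V$ or outside $\overline{V'}$. Apply (U) to $Rg_i^{-1}\to S$. After shrinking $O$, either $R(g_i^{-1}O)$ misses $V$ for all large $i$, or it misses $V'$ for all large $i$. By (a), $O$ misses $W_i$ in the first case and lies in $W_i$ in the second. This proves the claim.

By Lemma 3, $z$ is settled. Since $z\in D$, each neighbourhood of $z$ meets $W_i$ for infinitely many $i$. So some neighbourhood $O\subset\Omega$ of $z$ satisfies $g_i^{-1}O\subset L_r$ for all large $i$. Any subsequential limit $x$ of points of $g_i^{-1}O$ lies in $\overline{L_r}$ and has $R(x)\cap\overline\Omega\ne\emptyset$. By (3) and (4), $x=n$. This proves (b).

**Step 4: property (d).** Fix $x_0\in K\setminus\{n\}$. For large $i$ we have $g_ix_0\in V$ and $g_in\notin\overline V$. So there is $x_i\in K\setminus\{n\}$ with $g_ix_i\in\partial V$.

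Any accumulation point $x\in K$ of $(x_i)$ has $R(x)\cap\partial V\ne\emptyset$, so $x=n$ by (a). Therefore all accumulation points of $(g_ix_i)$ lie in $D\cap\partial V\subset Z$. Since $Z$ is open, (d) follows.

**Step 5: $Z$ is nonempty.** If $y=q$, then $L=\mathbb B(n,r_0)\setminus\{n\}$. So $Z$ contains $R(n)\setminus\{q\}$, which is nonempty because $n$ is singular.

If $y\ne q$, it suffices to find a continuum $K$ as in (d). Take $r$ with $\overline{L_r}\ne X$, and points $x_k\in L_r$ tending to $n$. The component $K_k$ of $\overline{L_r}$ containing $x_k$ meets $T_r\cup\{n\}$, by (3) and boundary bumping. If some $K_k$ contains $n$, take $K=K_k$. Otherwise they all meet $T_r$, and we take a subsequential Hausdorff limit. ∎

## 5. Proofs of Theorems A and B

Let $B$ be a brace and $(h_i)$ a sequence in $G$. After passing to a subsequence, one of the following holds.

**(I)** The sets $h_iB$ are pairwise distinct and converge to a point.

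**(II)** $h_iB=B^*$ is constant, and $h_i|_B$ converges uniformly to a homeomorphism $\varphi:B\to B^*$. Then also $h_i^{-1}|_{B^*}\to\varphi^{-1}$.

**(III)** $h_iB=B^*$ is constant, and there are $a\in B^*$ and a non-isolated point $p$ of $B$ such that $h_i\to a$ on $B\setminus\{p\}$ and $h_i^{-1}\to p$ on $B^*\setminus\{a\}$.

This follows from (D) and the convergence property, applied to $h_1^{-1}h_i\in\operatorname{Stab}(B)$. When $B$ is finite and $h_iB$ is constant, we can always arrange (II).

**Lemma 7.** *In Proposition 6, no brace meets both $Z$ and $Z'$.*

*Proof.* Suppose a brace $B$ contains $b\in Z$ and $b'\in Z'$. Apply the alternatives above to $h_i=g_i^{-1}$. By (b), $g_i^{-1}b\to n$.

In case (II), $\varphi(b)=n$. So $q=\lim g_in=\varphi^{-1}(n)=b$, which is false.

In case (III), we may choose $b,b'\ne p$, because $Z$ and $Z'$ are open and $p$ is not isolated in $B$. Then $a=n$.

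So in both (I) and (III), $g_i^{-1}b'\to n$. By (b) and (c), for all large $i$ we have $g_i^{-1}b\in L$ and $g_i^{-1}b'\in L'$. For each such $i$, (a) gives
$$g_jg_i^{-1}b\in V\quad\text{and}\quad g_jg_i^{-1}b'\in V'\qquad\text{for all large }j. \tag{5}$$

In case (III), both points in (5) tend to $p$ as $j\to\infty$. This contradicts $\overline V\cap\overline{V'}=\emptyset$.

In case (I), take any $m$ large values of $i$, and one $j$ for which (5) holds for all of them. The $m$ sets $g_jg_i^{-1}B$ are distinct, and each has diameter at least $d(V,V')>0$. Since $m$ is arbitrary, the orbit of $B$ is not null, a contradiction. ∎

**Proof of Theorem B.** The last sentence of the theorem is Proposition 2.

If $G$ has the convergence property, then each $R\in\mathcal R$ has at most one singular point, and $X$ itself is a brace.

Conversely, assume the action is quasi-normal and every 2-cut is crossed by a brace. Given a sequence in $G$, pass to a subsequence with $g_i\to R$. If neither $R$ nor $R^{-1}$ has a singular point, then $R$ is the graph of a homeomorphism, and $g_i$ converges to it uniformly by (U).

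Otherwise, after replacing $g_i$ by $g_i^{-1}$ if necessary, $R$ has a singular point $n$. Apply Proposition 6. If $Z'$ were nonempty, then $Z\sqcup Z'$ would be a 2-cut crossed by no brace, by Lemma 7. So $Z'=\emptyset$, and by (b), Lemma 5 applies. It remains to exclude its second alternative.

Assume that alternative, and pass to a subsequence with $g_i^{-1}y\to c$. The sets $X_y\setminus\{c\}$ and $X_q\setminus\{c\}$ form a 2-cut along $\{n,c\}$. Let $B$ be a brace containing points $b\in X_y\setminus\{c\}$ and $b'\in X_q\setminus\{c\}$. Apply (I)–(III) to $h_i=g_i$.

Since $g_ib\to y$ and $g_ib'\to q\ne y$, case (I) is impossible. So is case (III), where we may again choose $b,b'\ne p$. In case (II), $\varphi(b)=y$, so $c=\lim g_i^{-1}y=b$, which is false. Hence $(g_i)$ is collapsing. ∎

**Proof of Theorem A.** There are no 2-cuts, so Theorem B gives the convergence property.

Let $A\in\mathcal A$ be nondegenerate. Suppose that distinct elements $g_i$ converge uniformly to a homeomorphism $g$ of $X$. Then $g_iA\to gA$, which is nondegenerate. By (D), we may assume $g_iA=gA$ for all $i$. The distinct elements $g_1^{-1}g_i$ of $\operatorname{Stab}(A)$ then converge uniformly on $A$ to a homeomorphism of $A$.

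So if $\operatorname{Stab}(A)$ acts discretely on $A$, then $G$ acts discretely on $X$, and hence as a convergence group. ∎

## 6. Proof of Theorem C

Conditions 1 and 2 are necessary, because convergence actions restrict to subgroups and to closed invariant sets with at least three points.

For sufficiency, the action is quasi-normal by Proposition 2. Apply the next proposition to each group $\operatorname{Stab}(A)$, and then apply Theorem S′.

**Proposition 8.** *Let $G$ act quasi-normally on a Peano continuum $X$ with no cut point. Suppose that $G$ acts as a convergence group on a closed invariant set $A$ with $|A|\ge3$, and that the stabilizer of every cut pair acts as a convergence group on $X$. Then $G$ acts as a convergence group on $X$.*

*Proof.* Suppose that $(g_i)$ is a sequence of distinct elements with no subsequence collapsing on $X$. Then
$$\text{for each cut pair }F,\text{ the sequence }g_i^{-1}F\text{ has no constant subsequence.} \tag{6}$$
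Otherwise, for some fixed $k$, infinitely many $g_ig_k^{-1}$ would lie in $\operatorname{Stab}(F)$, and a subsequence would collapse.

Pass to a subsequence that converges to some $R\in\mathcal R$ and collapses on $A$, with repeller $n$ and attractor $p$. Then $A$ is infinite, $R(n)\supset A\setminus\{p\}$, and
$$p\in R(x)\quad\text{for all }x\in A\setminus\{n\}. \tag{7}$$
Apply Proposition 6 at $n$, keeping the notation of its proof. Note that $q\in A$.

Since $X$ has no cut point, Lemma 5 shows that $g_i^{-1}$ cannot converge to $n$ locally uniformly on $X\setminus\{y,q\}$, even along a subsequence. In particular $Z'\ne\emptyset$. So $y\ne q$, and $F=\{y,q\}$ is a cut pair. The set $A$ is a brace, so by Lemma 7 it misses $Z$ or $Z'$.

**Case 1: $A$ meets $Z$ and misses $Z'$.** Take $b\in A\cap Z$. By (a) and (b), $R(g_i^{-1}b)\to y$. By (7), $p=y$. Hence $F\subset A$, and $g_i^{-1}q\to n$ because $q\neq p$.

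By (6), we may assume that the pairs $g_i^{-1}F$ are distinct. Let $W$ be a component of $Z'$. It is open, and $\partial W=F$ because there is no cut point. So $W$ is a component of $X\setminus A$. The sets $W_i=g_i^{-1}W$ are components of $X\setminus A$ with distinct boundaries, so they are pairwise disjoint.

We claim that $\operatorname{diam}W_i\to0$. Otherwise $\operatorname{diam}W_i>4\delta>0$ along a subsequence. A connected set of this diameter cannot be covered by two open balls of radius $\delta$. So there are $w_i\in W_i$ with $d(w_i,\partial W_i)\ge\delta$. Take a connected neighbourhood, of diameter less than $\delta$, of an accumulation point of $(w_i)$. It lies in infinitely many $W_i$, which contradicts disjointness.

Since $g_i^{-1}q\in\overline{W_i}$, it follows that $W_i\to n$. This holds for every component $W$ of $Z'$. Together with (b), it gives $g_i^{-1}\to n$ locally uniformly on $X\setminus F$, which we have excluded.

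**Case 2: $A$ misses $Z$.** Take $b\in A\setminus\{y,q,p\}$. Then $b\in Z'$ and $g_i^{-1}b\to n$. By (c), (a) and (7), $p\in V'$. Using (a) and (7) again, we get $A\cap L=\emptyset$.

Choose an arc $\gamma$ in $X\setminus\{y\}$ from a point $z\in Z$ to $q$. Then $\gamma\setminus\{q\}\subset Z$. Choose $r$ so that (4) holds for $C=\gamma$.

For large $k$, the connected set $\gamma\setminus\{q\}$ meets $g_kL_r$ at $z$. It misses $g_kT_r$, and it misses the point $g_kn\in A$. By (3), it lies in $g_kL_r$. Therefore $g_k^{-1}\gamma\subset L\cup\{n\}$. Since $g_k^{-1}q\in A$ and $A\cap L=\emptyset$, we conclude that $g_kn=q$ for all large $k$.

Fix such a $k$ and apply (d) to $K=g_k^{-1}\gamma$. For all large $i$, the element $h_i=g_ig_k^{-1}$ satisfies
$$h_iq=q,\qquad h_iA=A,\qquad h_iZ\cap Z\ne\emptyset. \tag{8}$$
We show that all these $h_i$ fix one cut pair.

For $x\ne q$, let $\Pi(x)$ be the set of points that lie on every path in $X\setminus\{q\}$ from $x$ to $A$. This is a compact set containing $x$. Choose an arc $\alpha$ in $X\setminus\{q\}$ from $x$ to $A$, possibly degenerate. Let $m$ be the last point of $\Pi(x)$ on $\alpha$.

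If $u\in\Pi(x)$, then $\Pi(u)$ lies in $\Pi(x)$ and in the part of $\alpha$ from $u$ onward. So $\Pi(m)=\{m\}$. Also $m\in\Pi(u)$. Otherwise, following $\alpha$ up to $u$ and then a path avoiding $m$ would give a path from $x$ to $A$ avoiding $m$.

Thus $m$ is the unique point of $\Pi(x)$ with $\Pi(m)=\{m\}$. Denote it by $\mu(x)$. We have $\mu(u)=\mu(x)$ for every $u\in\Pi(x)$. The map $\mu$ commutes with every homeomorphism that fixes $q$ and preserves $A$.

Every path in $X\setminus\{q\}$ from $Z$ to $A$ passes through $y$. So $\mu$ takes the constant value $m_0=\mu(y)$ on $Z$. By (8), $h_im_0=m_0$.

No path in $X\setminus\{q,m_0\}$ joins $Z\setminus\{m_0\}$ to $A\setminus\{q,m_0\}$, so $\{q,m_0\}$ is a cut pair. But $g_i^{-1}\{q,m_0\}=g_k^{-1}\{q,m_0\}$ for all large $i$, contradicting (6). ∎

## 7. Proofs of the corollaries

Give $\operatorname{Homeo}(X)$ the uniform topology. A closed subgroup $H$ with the convergence property is locally compact. To see this, choose $\delta>0$ and three points at mutual distances greater than $3\delta$. The elements of $H$ within distance $\delta$ of the identity contain no collapsing sequence, so they form a compact neighbourhood of the identity.

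**Proof of Corollary E.** In a regular curve, the singletons form a null, fine family preserved by every homeomorphism. Apply Theorem A and the remark above. ∎

**Proof of Corollary D.** Removing a finite set does not disconnect a connected open subset of $M$. So $M$ has no 2-cut, and the family $\mathcal A$ remains fine after its singletons are discarded. Discard them.

Let $H$ be the closure of $G$ in $\operatorname{Homeo}(M)$. By (D), each member has the same orbit under $H$ as under $G$, and its stabilizer in $H$ is open. By Theorem A, $H$ has the convergence property, so it is locally compact. By the Hilbert–Smith property of $M$, it is a Lie group.

The identity component $H^0$ preserves every member of $\mathcal A$. Suppose $x'\in H^0x$ and $x'\ne x$. Separate $x$ from $x'$ by a finite union $F$ of members. Since $F$ is $H^0$-invariant and misses $x$, it misses the connected set $H^0x$. This is impossible.

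So $H^0$ is trivial and $H$ is discrete. Hence $G$ acts discretely, and therefore as a convergence group. ∎

## 8. Sharpness

A family containing finite covers of $X$ of arbitrarily small mesh is fine. To separate $x$ from $y$, use those members of a cover of small mesh that meet the sphere of radius $d(x,y)/2$ about $x$.

**1. Cut pairs cannot be allowed in Theorem A.** Swenson's counterexample shows this. For a simpler example, let $g$ be an orientation-preserving homeomorphism of the circle with exactly three fixed points. Choose closed arcs $J_k$ without fixed points, such that every nonempty open set contains one of them and $\operatorname{diam}g^mJ_k<1/k$ for all $m\in\mathbb Z$. The arcs $g^mJ_k$ form a null, fine family with trivial stabilizers. Yet $\langle g\rangle$ does not have the convergence property.

**2. Discreteness is not automatic.** Let $\{\pm1\}^{\mathbb N}$ act by sign changes on the Hilbert cube $[-1,1]^{\mathbb N}$. For each $k$, take the boxes obtained by dividing each of the first $k$ factors into $k$ equal intervals. These form an invariant null, fine family of connected sets. The space satisfies the hypotheses of Theorem S, but the action is not discrete.

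**3. The Hilbert–Smith hypothesis in Corollary D cannot be avoided.** Suppose the $p$-adic integers $\mathbb Z_p$ act faithfully and continuously on $M$. For each $k$, cover $M$ by finitely many closed balls $C$ of radius $1/k$, and take all translates of the sets $(p^k\mathbb Z_p)C$. Each $k$ contributes finitely many sets, and their diameters tend to zero as $k\to\infty$ by equicontinuity. This gives an invariant null, fine family for a nondiscrete action.

**4. Local connectivity is needed in (ii).** Let $X$ consist of three cones on a Cantor set $C$, glued along their bases, and let $G=\operatorname{Homeo}(C)$. Then $X$ is a union of tripods, indexed by $C$, that share the three apexes.

If $|F|\le2$, some apex lies outside $F$, and all but at most two tripods remain connected when $F$ is removed. Their union is connected and dense in $X\setminus F$. So $X$ has no 2-cut.

The horizontal copies of $C$ and the apexes are invariant sets, so their orbits are null. They form a fine family: points on different levels are separated by an intermediate level, and points on the same level are separated by the three apexes. But $G$ does not have the convergence property, because it does not have it on $C$.

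## References

[CD] M. Carette and D. Dreesen, *Locally compact convergence groups and $n$-transitive actions*, arXiv:1212.4021.

[GM] F. W. Gehring and G. J. Martin, *Discrete quasiconformal groups I*, Proc. London Math. Soc. (3) 55 (1987), 331–358.

[HL] P. Haïssinsky and Y. Luo, *Quasisymmetric universality, quasi-isometric classification and topological rigidity of Kleinian groups*, arXiv:2608.12287.

[M] M. Mj, *Pattern rigidity and the Hilbert–Smith conjecture*, Geom. Topol. 16 (2012); arXiv:0906.4243.

[N] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[O] OpenAI, *The Hilbert–Smith conjecture in every finite dimension*, preprint, 23 September 2026, github.com/openai/math.

[P] J. Pardon, *The Hilbert–Smith conjecture for three-manifolds*, J. Amer. Math. Soc. 26 (2013), 879–899.

[S1] E. L. Swenson, *Convergence groups from subgroups*, Geom. Topol. 6 (2002), 649–655.

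[S2] E. L. Swenson, *Bootstrapping in convergence groups*, Algebr. Geom. Topol. 5 (2005), 751–768.
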